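\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
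\newcommand{\B}{\mathcal{B}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\DA}{\mathcal{D}_A}
\newcommand{\DB}{\mathcal{D}_B}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\OY}{\mathcal{O}_Y}
\newcommand{\DX}{\mathcal{D}_X}
\newcommand{\DY}{\mathcal{D}_Y}
\newcommand{\tOX}{\widetilde{\mathcal{O}}_X}
\newcommand{\tOY}{\widetilde{\mathcal{O}}_Y}
\newcommand{\tDX}{\widetilde{\mathcal{D}}_X}
\newcommand{\tDY}{\widetilde{\mathcal{D}}_Y}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tG}{\widetilde{G}}

\title{Orbit equivalence, flow equivalence of Markov shifts\\
and outer rigidity of gauge actions\\ on Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an isomorphism of Cuntz--Krieger algebras, or of their
stabilizations, carries each gauge automorphism with a continuous potential to
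another one modulo inner automorphisms. We prove that it preserves the
canonical maximal abelian subalgebras after conjugation by a single unitary.
This characterizes continuous orbit equivalence, eventual conjugacy, flow
equivalence and two-sided conjugacy of topological Markov shifts with no
hypothesis on these subalgebras. The rigidity fails if only H\"older potentials
are used.
\end{abstract}

\section{Introduction and Preliminaries}

Let $A$ be an $N\times N$ matrix with entries in $\{0,1\}$ and with no zero row
or column. All matrices in this paper are assumed to satisfy Cuntz's condition
(II) \cite{CuII}: no irreducible component is a permutation matrix. This
includes all irreducible non-permutation matrices. The one-sided topological
Markov shift $(X_A,\sigma_A)$ is the left shift on
\[
X_A=\{(x_n)_{n\in\N}\in\{1,\dots,N\}^{\N}\mid A(x_n,x_{n+1})=1
\text{ for all } n\},
\]
and $(\bar X_A,\bar\sigma_A)$ is its two-sided version. The Cuntz--Krieger
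algebra $\OA$ \cite{CK} has generating partial isometries $S_1,\dots,S_N$ with
\[
\sum_{j=1}^N S_jS_j^*=1,\qquad S_i^*S_i=\sum_{j=1}^N A(i,j)S_jS_j^*.
\]
For a word $\mu$, we identify $S_\mu S_\mu^*$ with the characteristic function
of the cylinder set $U_\mu$. These projections generate the maximal abelian
subalgebra $\DA=C(X_A)$, called the diagonal. The diagonal of $\OA\otimes\K$ is
$\DA\otimes\CC$, where $\CC$ consists of the diagonal operators in the algebra
$\K$ of compact operators on $\ell^2(\N)$. A potential $f\in C(X_A,\R)$ defines
an automorphism $\gamma^f$ of $\OA$ by
\[
\gamma^f(S_i)=\exp(\ii f)S_i,\qquad i=1,\dots,N.
\]
If $f$ is integer valued, then $\rho^f_t=\gamma^{2\pi tf}$, $t\in\RZ$, is a
circle action. The choice $f=1$ gives the gauge action $\rho$. We use the same
symbols for $\gamma^f\otimes\id$ and $\rho^f_t\otimes\id$ on $\OA\otimes\K$.

A homeomorphism $h:X_A\to X_B$ is a continuous orbit equivalence if
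\[
\sigma_B^{k(x)}(h(\sigma_A(x)))=\sigma_B^{l(x)}(h(x)),\qquad x\in X_A,
\]
for some continuous $k,l:X_A\to\Zp$, and $h^{-1}$ satisfies an identity of the
same kind. It is an eventual conjugacy if $l=k+1$ can be arranged in both
identities. Two-sided shifts are flow equivalent if there is an orientation
preserving homeomorphism between their suspensions. The following
characterizations are known.
\begin{itemize}
\item[(A)] The one-sided shifts are continuously orbit equivalent if and only
if there is a diagonal-preserving isomorphism $\OA\to\OB$. The two-sided shifts
are flow equivalent if and only if there is a diagonal-preserving isomorphism
$\OA\otimes\K\to\OB\otimes\K$ (\cite{MaPacific}, \cite{MM} for irreducible
matrices, \cite{CEOR} in general).
\item[(B)] If the isomorphism is also required to commute with the gauge
actions, the two conditions characterize eventual conjugacy of the one-sided
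shifts and topological conjugacy of the two-sided shifts, respectively
(\cite[Theorem 1.2]{Ma}, \cite[Corollaries 4.2 and 5.2]{CR}; see \cite{CRST}
for more general systems).
\end{itemize}

Matsumoto \cite[Theorems 1.1 and 1.3]{Ma} showed that a continuous orbit
equivalence, or a flow equivalence, yields a diagonal-preserving isomorphism
$\Phi$ which transports all the circle actions:
\begin{equation}\label{eq:Ma}
\Phi\circ\Ad(u^f_t)\circ\rho^f_t=\rho^{\varphi(f)}_t\circ\Phi,
\qquad f\in C(X_A,\Z),\ t\in\RZ.
\end{equation}
Here $u^f$ is a unitary one-cocycle, which is trivial in the one-sided case. He
also gave the versions for real potentials. When all the cocycles are trivial,
the diagonal can be recovered as a joint fixed point algebra. Cuntz
\cite{CuAut} identified the normalizer of the group $\{\gamma^f\}$ in
$\Aut(\mathcal O_N)$ with the stabilizer of the diagonal (see
\cite[Proposition 3.3]{CHS} for graph algebras). Armstrong, Brix, Carlsen and
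Eilers \cite{ABCE}, strengthening \cite{MaConj}, characterized one-sided
conjugacy by exact intertwining of such actions without assuming that the
diagonal is preserved.

Inner perturbations change fixed point algebras, so this reasoning does not
apply to \eqref{eq:Ma}. Nor can the diagonal simply be omitted from (B).
Primitive shift equivalent matrices have conjugate stabilized gauge actions
\cite{BK}, while their two-sided shifts need not be conjugate \cite{KR}.

In this paper we show that the diagonal is nevertheless determined, up to a
unitary, by the outer classes of the automorphisms $\gamma^f$. Call an
isomorphism $\Phi:\OA\to\OB$ or $\Phi:\OA\otimes\K\to\OB\otimes\K$ {\it outer
equivariant\/} if for each $f\in C(X_A,\R)$ there are $g\in C(X_B,\R)$ and a
unitary multiplier $u$ such that
\begin{equation}\label{eq:outer}
\Phi\circ\Ad(u)\circ\gamma^f=\gamma^g\circ\Phi.
\end{equation}
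Nothing is assumed about the dependence of $g$ and $u$ on $f$. In particular,
no cocycle identity is imposed.

\begin{theorem}[Theorems \ref{thm:stable} and \ref{thm:unital}]\label{thm:main}
Let $\Phi:\OA\to\OB$ or $\Phi:\OA\otimes\K\to\OB\otimes\K$ be an isomorphism.
The following are equivalent.
\begin{enumerate}
\item $\Phi\circ\Ad(w)$ preserves the diagonals for some unitary multiplier
$w$.
\item $\Phi$ is outer equivariant.
\item Equation \eqref{eq:outer} can be solved for all $f$ in a nonmeagre subset
of $C(X_A,\R)$.
\item Equation \eqref{eq:Ma} holds for some map
$\varphi:C(X_A,\Z)\to C(X_B,\Z)$ and some one-cocycles such that $u^f_t\to1$
strictly as $|t|\,\|f\|\to0$.
\end{enumerate}
If these hold and $\Phi$ commutes with the gauge actions, then $w$ can be
chosen gauge invariant.
\end{theorem}

The stable case is proved for a class of local homeomorphisms which also
contains all Cantor minimal systems. Theorem \ref{thm:main} gives converses to
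Matsumoto's theorems, and versions of (A) and (B), in which the diagonal does
not appear.

\begin{theorem}[Corollaries \ref{cor:two} and \ref{cor:one}]\label{thm:dyn}
\leavevmode
\begin{enumerate}
\item $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are continuously orbit equivalent
if and only if there is an outer equivariant isomorphism $\OA\to\OB$. They are
eventually conjugate if and only if there is one commuting with the gauge
actions.
\item $(\bar X_A,\bar\sigma_A)$ and $(\bar X_B,\bar\sigma_B)$ are flow
equivalent if and only if there is an outer equivariant isomorphism
$\OA\otimes\K\to\OB\otimes\K$. They are topologically conjugate if and only if
there is one commuting with the gauge actions.
\end{enumerate}
\end{theorem}

Cuntz's description of $\{\gamma^f\}$ as a maximal torus can now be carried
over to the outer automorphism group.

\begin{theorem}[Theorem \ref{thm:out}]
If $A$ is irreducible, the classes of the automorphisms $\gamma^f$ form a
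maximal abelian subgroup of $\Out(\OA)$. Its normalizer consists of the classes
of the automorphisms preserving $\DA$.
\end{theorem}

Finally, the uniformity in Theorem \ref{thm:main} (iv) cannot be dropped, and
continuous potentials cannot be replaced by H\"older ones.

\begin{theorem}[Theorem \ref{thm:example}]
If $A$ is irreducible, there is an automorphism $\Phi$ of $\OA$ which commutes
with the gauge action, and commutes up to a one-cocycle with the flow
$(\gamma^{tf})_{t\in\R}$ for every H\"older continuous $f$, such that
$\Phi(\DA)$ is not unitarily conjugate to $\DA$.
\end{theorem}

The plan of the proof is modelled on Popa's deformation/rigidity method for
Cartan subalgebras of II$_1$ factors \cite{Popa}, with $\gamma^f$,
$\|f\|\to0$, as the deformation. A category argument shows that it converges
uniformly on the unit ball of $\Phi^{-1}(\DB)$. This makes the unit ball
uniformly quasi-local along the orbits of $\sigma_A$. The link between
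quasi-locality and commutators with slowly varying functions is borrowed from
the theory of Roe algebras \cite{ST}, where uniqueness of Cartan subalgebras
was studied in \cite{WW}. We then obtain near inclusions in the sense of
Christensen \cite{Chr} with arbitrarily small constants, and correct them to an
exact conjugacy inside the $C^*$-algebra. Methods inspired by Popa's were used
earlier by Hayashi, Hong and Szyma\'nski \cite{HHS} to show that certain
maximal abelian subalgebras of graph algebras are not unitarily conjugate to
the diagonal.

We write $\N=\{1,2,\dots\}$, $\Zp=\N\cup\{0\}$, and $\T$ for the unit circle.
The characteristic function of a set $P$ is $\chi_P$, the matrix units of $\K$
are $e_{ij}$, and $M(\cdot)$ is the multiplier algebra.

\section{Groupoids and diagonals}

Let $\sigma$ be a surjective local homeomorphism of a nonempty, compact,
metrizable, totally disconnected space $X$. Points $x,y$ are in the same
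{\it orbit\/} if $\sigma^k(x)=\sigma^l(y)$ for some $k,l\in\Zp$. A union of
orbits is called {\it invariant}. A point $x$ is {\it aperiodic\/} if the
points $\sigma^k(x)$, $k\in\Zp$, are distinct. We call $(X,\sigma)$
{\it admissible\/} if the aperiodic points are dense in every closed invariant
set.

Our Markov shifts are admissible. Indeed, a point $z\in X_A$ eventually stays
in one irreducible component. Continuing a long prefix of $z$ by an aperiodic
path in that component gives an aperiodic point near $z$ in the closure of the
orbit of $z$.

Fix an admissible system. Its Deaconu--Renault groupoid is
\[
G_X=\{(x,k-l,y)\mid k,l\in\Zp,\ \sigma^k(x)=\sigma^l(y)\},
\]
with range $r(x,n,y)=x$ and source $s(x,n,y)=y$. It is a second countable
Hausdorff \'etale groupoid with a basis of compact open bisections. Let $\tG_X$
be its product with the full equivalence relation $\N\times\N$, with unit space
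$\tX=X\times\N$. Put
\[
\OX=C^*_r(G_X),\quad \DX=C(X),\quad
\tOX=C^*_r(\tG_X)=\OX\otimes\K,\quad \tDX=C_0(\tX).
\]
We identify $X$ with $X\times\{1\}$ and $\OX$ with the corner of $\tOX$ cut
down by $e=1\otimes e_{11}$. We refer to \cite{Renault} for the basic facts on
these algebras. Each $a\in\tOX$ is a function in $C_0(\tG_X)$ with
$\sup|a|\le\|a\|$, and restriction to $\tX$ is a faithful conditional
expectation $E$ onto $\tDX$. For $f\in C(X,\R)$ put
$f^k=\sum_{j=0}^{k-1}f\circ\sigma^j$ and
\[
c_f(x,k-l,y)=f^k(x)-f^l(y),\qquad \gamma^f(a)=\exp(\ii c_f)\,a,
\]
where the last product is pointwise and $c_f$ ignores the coordinates in $\N$.
This is a point-norm continuous action of the Banach space $C(X,\R)$ fixing
$\tDX$ pointwise. For $X=X_A$ we recover $\OA$, $\DA$ and $\gamma^f$ of
Section 1, and we define $\rho^f$ and $\rho$ as there.

Let $\Omega$ be the set of $(x,j)\in\tX$ with $x$ aperiodic. These are the
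units with trivial isotropy. As $\Omega$ is dense, $\tOX$ acts faithfully on
$\ell^2(\Omega)$ by
\[
a\delta_x=\sum_{s(\xi)=x}a(\xi)\delta_{r(\xi)},\qquad x\in\Omega.
\]
Let $\pi_x$ be the subrepresentation on the $\tG_X$-orbit of $x\in\Omega$. Its
cyclic vector $\delta_x$ defines the state $\omega_x(a)=E(a)(x)$. The diagonal
part $\Delta(T)$ of an operator $T$ on a space $\ell^2(I)$ is the weak average
of $zTz$ over $z\in\{\pm1\}^I$. Hence
\begin{equation}\label{eq:average}
\|T-\Delta(T)\|\le\sup_{z}\|T-zTz\|
\le2\sup_{P\subset I}\|\chi_PT\chi_{I\setminus P}\|.
\end{equation}

The first lemma is standard.

\begin{lemma}\label{lem:basic}
Let $a\in\tOX$ and $x\in\Omega$.
\begin{enumerate}
\item $\|\chi_Ua\chi_U-\omega_x(a)\chi_U\|\to0$ as the compact open
neighbourhood $U$ shrinks to $x$. Consequently $\omega_x$ is the only state
extending evaluation at $x$, and $\pi_x$ is irreducible.
\item $\|a-E(a)\|\le\sup\{\|[a,d]\|\mid d\in\tDX,\ \|d\|\le1\}$.
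\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $a$ has compact support. No element of the support of
$a-E(a)$ has both range and source $x$, so $\chi_U(a-E(a))\chi_U=0$ for small
$U$. This gives the limit. A state $\omega$ extending evaluation at $x$
satisfies $\omega(a)=\omega(\chi_Ua\chi_U)$ and hence equals $\omega_x$. In
particular $\omega_x$ is pure.

(ii) We have $\Delta(a)=E(a)$ on $\ell^2(\Omega)$, and each
$z\in\{\pm1\}^\Omega$ is a strong limit of contractions in $\tDX$. Apply the
first inequality of \eqref{eq:average}.
\end{proof}

The next lemma says that an approximate normalizer is close to a normalizer.

\begin{lemma}\label{lem:stability}
Let $p,p'\in\tDX$ be projections, $\tau:\tDX p\to\tDX p'$ an isomorphism, and
$0<\ep<1/4$. Suppose that $v\in\tOX$ satisfies $v^*v=p$, $vv^*=p'$ and
\[
\|vdv^*-\tau(d)\|\le\ep\|d\|,\qquad d\in\tDX p.
\]
Then there is $m\in\tOX$ with $m^*m=p$, $\|m-v\|\le2\ep$ and $mdm^*=\tau(d)$
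for all $d\in\tDX p$.
\end{lemma}
\begin{proof}
Write $p=\chi_U$, $p'=\chi_{U'}$ and $\tau(d)=d\circ h^{-1}$ for a
homeomorphism $h:U\to U'$. For $x\in U\cap\Omega$ and a clopen neighbourhood
$V\subset U$ of $x$, we have $\|v\delta_x-\chi_{h(V)}v\delta_x\|\le\ep$. Let
$V$ shrink to $x$. As $v\delta_x$ is a unit vector, there is $\xi\in\tG_X$ with
source $x$, range $h(x)$ and $|v(\xi)|\ge1-\ep$, and $|v|\le\ep$ at all other
elements with source $x$. Also $v$ vanishes off $s^{-1}(U)$.

Since $s^{-1}(\Omega)$ is dense, $|v|$ takes no value in $(\ep,1-\ep)$. Thus
$W=\{|v|\ge1/2\}$ is compact and open. By density, $s(W)=U$ and $r=h\circ s$ on
$W$. Two different elements of $W$ with the same source would have disjoint
neighbourhoods in $W$ whose sources share a point of $\Omega$, which is
impossible. So $W$ is a bisection, and the function $m=\chi_Wv/|v|$ is a
partial isometry with $m^*m=p$ implementing $\tau$.

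For $d\in\tDX p$ we have $[m^*v,d]=m^*(vd-\tau(d)v)$. Lemma
\ref{lem:basic} (ii) therefore gives $\|m^*v-E(m^*v)\|\le\ep$. The values of
$E(m^*v)$ on $U$ are those of $|v|$ on $W$, and lie in $[1-\ep,1]$. Hence
$\|v-m\|=\|m^*v-p\|\le2\ep$.
\end{proof}

We shall also use Renault's reconstruction theorem \cite{Renault} in the
following form. If $X$ and $Y$ are admissible systems and
$\Phi_0:\tOX\to\tOY$ is an isomorphism with $\Phi_0(\tDX)=\tDY$, then
\begin{equation}\label{eq:Renault}
\Phi_0(a)(\xi)=\lambda(\xi)\,a(\vartheta(\xi)),\qquad \xi\in\tG_Y,
\end{equation}
for an isomorphism $\vartheta:\tG_Y\to\tG_X$ of topological groupoids and a
continuous homomorphism $\lambda:\tG_Y\to\T$. The same holds without
stabilization.

\section{Rigid subalgebras and gauge actions}

A $C^*$-subalgebra $\B\subset\tOX$ with closed unit ball $\B_1$ will be called
{\it rigid\/} if
\[
\sup_{b\in\B_1}\|\gamma^f(b)-b\|\longrightarrow0
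\qquad\text{as }\|f\|\to0.
\]
If $\B$ is rigid and $u$ is a unitary in the unitization of $\tOX$, then
$u^*\B u$ is rigid, because $f\mapsto\gamma^f(u)$ is norm continuous.

\begin{lemma}\label{lem:Baire}
Let $\B\subset\tOX$ have a unit $q$. Suppose that for each $f$ in a nonmeagre
subset of $C(X,\R)$ there is a unitary $u\in M(\tOX)$ with
$\gamma^f(b)=u^*bu$ for all $b\in\B$. Then $\B$ is rigid.
\end{lemma}
\begin{proof}
Let $\ep>0$ and let $(a_n)$ be dense in the unit ball of $\tOX$. The sets
\[
K_n=\{f\mid \|\gamma^f(b)-a_n^*ba_n\|\le\ep\text{ for all }b\in\B_1\}
\]
are closed. They cover the given nonmeagre set, since $u^*bu=(qu)^*b(qu)$ and
$qu\in\tOX$. So some $K_n$ has an interior point $f_0$. For all small $f$ and
all $b\in\B_1$,
\[
\|\gamma^f(b)-b\|=\|\gamma^{f_0+f}(b)-\gamma^{f_0}(b)\|\le2\ep.\qedhere
\]
\end{proof}

For aperiodic $x,y\in X$ put
$d_\sigma(x,y)=\min\{k+l\mid\sigma^k(x)=\sigma^l(y)\}$, with value $\infty$ on
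different orbits. We extend $d_\sigma$ to $\Omega$ by ignoring the coordinate
in $\N$. As $\sigma$ is finite-to-one, a ball of finite radius meets each
$X\times\{j\}$ in a finite set.

\begin{lemma}\label{lem:local}
Let $\B$ be rigid and $\ep>0$.
\begin{enumerate}
\item There is $L\in\N$ such that $\|\chi_Pb\chi_Q\|\le\ep$ for all $b\in\B_1$
and all $P,Q\subset\Omega$ with $d_\sigma(P,Q)\ge L$.
\item Each $x\in\Omega$ has a compact open neighbourhood $U$ such that
$\|\chi_Ub\chi_U-E(b)\chi_U\|\le\ep$ for all $b\in\B_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $L$ so that $\|\gamma^f(b)-b\|\le\ep$ whenever $b\in\B_1$ and
$\|f\|\le\pi/L$. It is enough to treat finite nonempty $P$ and $Q$. On the
aperiodic points of $X$ define
\[
\beta(x)=\pi\min\{1,d_\sigma(x,Q)/L\},\qquad f_0=\beta-\beta\circ\sigma.
\]
Then $|f_0|\le\pi/L$. Only finitely many $\xi\in\tG_X$ have source in $Q$ and
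range in $P$, and the sums defining $c_f(\xi)$ for these involve finitely many
aperiodic points. Choose a continuous $f$ with $\|f\|\le\pi/L$ which agrees
with $f_0$ at those points. The sums telescope to
$c_f(\xi)=\beta(r(\xi))-\beta(s(\xi))=\pi$. Thus
$\chi_P\gamma^f(b)\chi_Q=-\chi_Pb\chi_Q$, and the estimate follows.

(ii) Take $L$ from (i) for $\ep/2$, and write $x=(x_0,j)$. Choose a clopen
neighbourhood $U_0$ of $x_0$ such that $\sigma^L$ is injective on $U_0$ and the
sets $\sigma^k(U_0)$, $0\le k\le L$, are disjoint. Put $U=U_0\times\{j\}$.
Distinct points of $U\cap\Omega$ are at distance at least $L$. Now apply
\eqref{eq:average} with $I=U\cap\Omega$.
\end{proof}

For the rest of this section, we fix a second admissible system $Y$ and an
isomorphism $\Psi:\tOY\to\tOX$, and we assume that
\[
\B=\Psi(\DY)\quad\text{is rigid.}
\]
Its unit $q_0=\Psi(e)$ is a full projection of $\tOX$.

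\begin{lemma}\label{lem:atom}
Let $F\subset Y$ be nonempty, closed and invariant. There are $y\in F$,
$x\in\Omega$ and a unitary $u$ in the unitization of $\tOX$ such that
\begin{equation}\label{eq:eigen}
u^*\Psi(c)u\,\delta_x=c(y)\delta_x,\qquad c\in\DY.
\end{equation}
\end{lemma}
\begin{proof}
The elements of $\tOY$ vanishing on $s^{-1}(F\times\N)$ form a proper closed
ideal. Let $J$ be its image under $\Psi$, and write
$J\cap\tDX=C_0(\tX\setminus Z)$. The closed set $Z$ is $\tG_X$-invariant. It is
nonempty because $\tDX$ contains an approximate unit of $\tOX$. Hence $Z$ meets
$\Omega$. For $x\in Z\cap\Omega$, evaluation at $x$ extends from
$\tDX/(J\cap\tDX)$ to a state of $\tOX/J$, so $\omega_x(J)=0$ by Lemma
\ref{lem:basic} (i). As $\pi_x(q_0)\ne0$, we may move $x$ in its orbit so that
$\kappa=\|q_0\delta_x\|>0$. The measure $\mu$ on $Y$ given by
$c\mapsto\omega_x(\Psi(c))$ is then nonzero and supported in $F$.

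We claim that $\mu$ has an atom. Take $L$ from Lemma \ref{lem:local} (i) for
$\kappa/4$, and $n$ with $\|(1-\chi_{X\times\{1,\dots,n\}})q_0\|\le\kappa/4$.
Let $P$ be the finite set of $z\in\Omega\cap(X\times\{1,\dots,n\})$ with
$d_\sigma(z,x)<L$. Every unitary $b$ of $\B$ has $\|b\delta_x\|=\kappa$, and so
$\|\chi_Pb\delta_x\|\ge\kappa/2$. Given a finite clopen partition $(V_i)$ of
$Y$, put $q_i=\Psi(\chi_{V_i})$ and average over the unitaries
$b=\sum_i\pm q_i$. We get
\[
\frac{\kappa^2}{4}\le\sum_i\|\chi_Pq_i\delta_x\|^2
=\sum_{z\in P}\sum_i|\langle q_i\delta_x,q_i\delta_z\rangle|^2
\le|P|\max_i\mu(V_i).
\]
For an atomless measure the right side could be made arbitrarily small. So
$\mu$ has an atom $y\in F$.

As $V$ shrinks to $y$, the vectors $\Psi(\chi_V)\delta_x$ converge to a nonzero
vector $\zeta$ with $\Psi(c)\zeta=c(y)\zeta$ for $c\in\DY$. Kadison's
transitivity theorem for $\pi_x$ provides a unitary $u$ with
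$u\delta_x=\zeta/\|\zeta\|$.
\end{proof}

\begin{lemma}\label{lem:aperiodic}
The point $y$ in \eqref{eq:eigen} is aperiodic.
\end{lemma}
\begin{proof}
Replacing $\Psi$ by $\Ad(u^*)\circ\Psi$, we may assume $u=1$. Let $(V_n)$ be a
decreasing basis of clopen neighbourhoods of $y$. Put $q_n=\Psi(\chi_{V_n})$,
and let $R$ be the strong limit of $\pi_x(q_n)$. Then $R\delta_x=\delta_x$.

Let $W\subset\tG_Y$ be a compact open bisection, and consider
$R\pi_x(\Psi(\chi_W))R$. It is zero unless $W$ contains an element $\xi$ of the
isotropy group at $y$. In that case $\pi_x(\Psi(\chi_W))$ commutes with $R$,
and the compression is a unitary $T_\xi$ on the range of $R$ depending only on
$\xi$, with $T_\xi T_{\xi'}=T_{\xi\xi'}$. The isotropy group is a subgroup of
$\Z$, so $R\pi_x(\tOX)R$ is commutative. Since $\pi_x$ is irreducible, $R$ is
the projection onto $\mathbb C\delta_x$.

Let $\rho$ be the gauge action on $\tOY$. Put
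$\alpha_t=\Psi\circ\rho_t\circ\Psi^{-1}$ and $\psi_t=\omega_x\circ\alpha_t$.
Note that $\alpha_t$ fixes $\B$ pointwise. We show that $\psi_t=\omega_x$ for
small $t$. Take $U\ni x$ from Lemma \ref{lem:local} (ii) for $1/10$ and put
$p=\chi_U$. For a projection $d\le p$ in $\tDX$ we have
$\|dq_n(p-d)\|\le1/10$. Applying $\pi_x\circ\alpha_t$ and letting $n\to\infty$
gives
\[
\psi_t(d)\,\psi_t(p-d)
=\|\pi_x(\alpha_t(d))\,R\,\pi_x(\alpha_t(p-d))\|^2\le\frac1{100}.
\]
Choose $t_0>0$ with $\psi_t(p)\ge9/10$ for $|t|\le t_0$. For these $t$ the
inequality excludes $\psi_t(d)=3/4$. If $d(x)=1$, then $\psi_0(d)=1$, and by
continuity $\psi_t(d)>3/4$ for all $|t|\le t_0$. Here $t_0$ does not depend on
$d$.

Fix such a $t$. As the support of $d$ shrinks to $x$, the projections
$\pi_x(\alpha_t(d))$ decrease to a nonzero projection. By Lemma
\ref{lem:basic} (i), a unit vector in its range realizes $\omega_x$ as a vector
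state of the irreducible representation $\pi_x\circ\alpha_t$. Hence
$\pi_x\circ\alpha_t=\Ad(T)\circ\pi_x$ for a unitary operator $T$. This operator
commutes with each $\pi_x(q_n)$, hence with $R$. So $T\delta_x\in\T\delta_x$,
and $\psi_t=\omega_x$.

Finally, let $\xi=(y,k,y)\in G_Y$. Choose a compact open bisection $W\ni\xi$ on
which $c_1=k$, and put $a=\Psi(\chi_W)$. Then $|\omega_x(a)|=1$ because $T_\xi$
is unitary, and $\psi_t(a)=\exp(2\pi\ii kt)\omega_x(a)$. Therefore $k=0$.
\end{proof}

\begin{lemma}\label{lem:near}
For each $\ep>0$ there is $v\in\tOX$ with $v^*v=q_0$ and
$\dist(vbv^*,\tDX)\le\ep$ for all $b\in\B_1$.
\end{lemma}
\begin{proof}
Call a clopen set $V\subset Y$ {\it good\/} if there is $v\in\tOX$ with
$v^*v=\Psi(\chi_V)$ and $\dist(v\Psi(c)v^*,\tDX)\le\ep\|c\|$ for $c\in C(V)$.
We must show that $Y$ is good.

If $V$ is good and $W\subset G_Y$ is a compact open bisection with
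$r(W)\subset V$, then $v\Psi(\chi_W)$ shows that $s(W)$ is good. In particular
clopen subsets of good sets are good. A finite disjoint union of good sets
$V_j$, with partial isometries $v_j$, is also good. For this use
$\sum_j(1\otimes t_j)v_j$, where the isometries $t_j$ of $\ell^2(\N)$ come from
injections $\N\to\N$ with disjoint ranges. So the union of all good sets is
open and invariant, and by compactness it suffices to show that its complement
$F$ is empty.

Suppose otherwise, and take $y\in F$, $x$ and $u$ from Lemma \ref{lem:atom}.
Replacing $\Psi$ by $\Ad(u^*)\circ\Psi$ does not change the good sets, so
assume $u=1$. By Lemmas \ref{lem:aperiodic} and \ref{lem:basic} (i), we have
$\omega_x\circ\Psi=\omega_y$. Take $U\ni x$ from Lemma \ref{lem:local} (ii) for
$\ep/3$ and put $p=\chi_U$. Then $\omega_y(\Psi^{-1}(p))=1$. By Lemma
\ref{lem:basic} (i) for $Y$, there is a clopen neighbourhood $V$ of $y$ such
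that $q=\Psi(\chi_V)$ satisfies
\[
\|q-pq\|^2=\|q-qpq\|\le(\ep/3)^2.
\]
For a contraction $b\in\B q$ we obtain $\|b-pbp\|\le2\ep/3$, and hence
$\|b-E(b)p\|\le\ep$. Thus $V$ is good, contrary to $y\in F$.
\end{proof}

\begin{lemma}\label{lem:approx}
For each $\ep>0$ there are $v\in\tOX$ with $v^*v=q_0$ and $p=vv^*\in\tDX$, and
an isomorphism $\theta:\DY\to\tDX p$, such that
\[
\|v\Psi(c)v^*-\theta(c)\|\le\ep\|c\|,\qquad c\in\DY.
\]
\end{lemma}
\begin{proof}
Assume $\ep<1$ and put $\eta=\ep/15$. Take $v_0$ from Lemma \ref{lem:near} for
$\eta/2$. Put $q=v_0v_0^*$ and $\iota(a)=v_0\Psi(a)v_0^*$. Then $\iota$ is an
isomorphism of $\OY$ onto $q\tOX q$, and
\[
\|\iota(c)-E(\iota(c))\|\le\eta\|c\|,\qquad c\in\DY.
\]
For $x\in\tX$ let $\mu_x$ be the measure $c\mapsto E(\iota(c))(x)$ on $Y$. If
$V$ is clopen, $E(\iota(\chi_V))$ is within $\eta$ of a projection, so
$\mu_x(V)\in[0,\eta]\cup[1-\eta,1]$. In particular
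$P=\{x\mid\mu_x(Y)\ge1/2\}$ is compact and open. Put $p=\chi_P$.

Let $x\in P$. Since $\eta<1/3$, exactly one member of each finite clopen
partition of $Y$ has measure at least $1-\eta$. So $\mu_x$ has a unique atom
$h(x)$ of mass at least $1-\eta$. The map $h:P\to Y$ is continuous, because
$h^{-1}(V)=\{x\mid\mu_x(V)>1/2\}$ for clopen $V$. Define a homomorphism
$\theta:\DY\to\tDX p$ by $\theta(c)=c\circ h$. We have
$\|\theta(c)-E(\iota(c))\|\le2\eta\|c\|$, so that
\[
\|\theta(c)-\iota(c)\|\le3\eta\|c\|,\qquad \|p-q\|\le3\eta.
\]
In particular $\theta$ is injective.

Let $d\in\tDX p$ be a contraction. It commutes with $\theta(\DY)$, so
$\|[qdq,\iota(c)]\|\le6\eta\|c\|$ for $c\in\DY$. Lemma \ref{lem:basic} (ii) for
$Y$ gives a contraction $c'\in\DY$ with $\|qdq-\iota(c')\|\le6\eta$. As
$\|d-qdq\|\le6\eta$, we get $\|d-\theta(c')\|\le15\eta<1$. By Riesz's lemma the
closed subspace $\theta(\DY)$ is all of $\tDX p$.

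Finally, there is a unitary $z$ in the unitization with $zqz^*=p$ and
$\|z-1\|\le2\|p-q\|\le6\eta$. Then $v=zv_0$ satisfies the required estimate
with constant $12\eta+3\eta=\ep$.
\end{proof}

We can now remove the error.

\begin{proposition}\label{prop:exact}
There is $v\in\tOX$ such that $v^*v=q_0$, $p=vv^*\in\tDX$ and
$v\B v^*=\tDX p$.
\end{proposition}
\begin{proof}
Take $v_n,p_n,\theta_n$ from Lemma \ref{lem:approx} for $\ep_n=2^{-n-3}$,
$n\in\N$. Lemma \ref{lem:stability} applies to $v_{n+1}v_n^*$ and
$\theta_{n+1}\circ\theta_n^{-1}$ with constant $2\ep_n$. We obtain partial
isometries $m_n$ from $p_n$ to $p_{n+1}$ with
\[
m_n\theta_n(c)m_n^*=\theta_{n+1}(c),\qquad \|m_n-v_{n+1}v_n^*\|\le4\ep_n.
\]
Put $w_n=m_1^*\cdots m_{n-1}^*v_n$. Then $w_n^*w_n=q_0$, $w_nw_n^*=p_1$, and
\[
\|w_{n+1}-w_n\|\le\|m_n^*v_{n+1}-v_n\|\le4\ep_n,\qquad
\|w_n\Psi(c)w_n^*-\theta_1(c)\|\le\ep_n\|c\|.
\]
So $w_n$ converges in norm to a partial isometry $v$ from $q_0$ to $p_1$, and
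$v\Psi(c)v^*=\theta_1(c)$ for all $c\in\DY$.
\end{proof}

\begin{lemma}\label{lem:gauge}
If $\Psi$ commutes with the gauge actions, then $v$ in Proposition
\ref{prop:exact} can be chosen gauge invariant.
\end{lemma}
\begin{proof}
Now $\rho_t$ fixes both $\B$ and $\tDX$ pointwise. Hence
$\rho_t(v)b\rho_t(v)^*=vbv^*$ for $b\in\B$, and the unitary $z_t=\rho_t(v)v^*$
of $p\tOX p$ commutes with $\tDX p$. By Lemma \ref{lem:basic} (ii) it lies in
$\tDX p$. It follows that $z_{t+t'}=z_tz_{t'}$. Writing $p=\chi_P$, we get
$z_t=\exp(2\pi\ii t\beta)$ on $P$ for some $\beta\in C(P,\Z)$.

Since $\sigma$ is surjective, each unit is the source of elements on which
$c_1$ takes any prescribed integer value. We can therefore partition $P$ into
the sources of finitely many compact open bisections on which
$c_1=-\beta\circ s$. Their ranges can be made disjoint by changing the
coordinate in $\N$. Their union is then a bisection $W$ with
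$\rho_t(\chi_W)=\chi_Wz_t^*$. Replace $v$ by $\chi_Wv$.
\end{proof}

\section{Flow equivalence and gauge actions}

Let $H$ be either $\tG_X$ or its open subgroupoid $c_1^{-1}(0)$. The closure of
$C_c(H)$ is $\tOX$ in the first case and the fixed point algebra of $\rho$ in
the second. The following is a form of Brown's stabilization argument
(\cite{Brown}; see \cite{CRS} for ample groupoids).

\begin{lemma}\label{lem:swindle}
If a compact open set $P\subset\tX$ meets every $H$-orbit, there are compact
open bisections $W_j\subset H$, $j\in\N$, with source $P$ whose ranges
partition $\tX$.
\end{lemma}
\begin{proof}
Call two open subsets of $\tX$ equivalent if they are the source and range of
an open bisection of $H$. Countably many open sets can be made disjoint by
moving the coordinate in $\N$, so countable sums of equivalence classes are
defined. Put $Q=X\times\{1\}$. By compactness $n[P]=[Q]+[R]$ for some $n\in\N$
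and some compact open $R$. Hence
\[
\infty[P]=\infty[Q]+\infty[R]=\infty[Q]+\infty[Q]+\infty[R]
=\infty[Q]+\infty[P].
\]
As $Q$ also meets every orbit, the roles of $P$ and $Q$ can be exchanged. Thus
$\infty[P]=\infty[Q]=[\tX]$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $X$ and $Y$ be admissible systems and $\Phi:\tOX\to\tOY$ an isomorphism.
The following are equivalent.
\begin{enumerate}
\item There is a unitary $w\in M(\tOX)$ with $\Phi(w\tDX w^*)=\tDY$.
\item There are a bounded linear map $\varphi:C(X,\R)\to C(Y,\R)$ and a
strictly continuous family of unitaries $u^f\in M(\tOX)$, $f\in C(X,\R)$, with
\[
\Phi\circ\Ad(u^f)\circ\gamma^f=\gamma^{\varphi(f)}\circ\Phi,\qquad
u^{f+f'}=u^f\gamma^f(u^{f'}),
\]
such that $\varphi(f)\in C(Y,\Z)$ and $u^{2\pi f}=1$ for $f\in C(X,\Z)$.
\item For each $f$ in a nonmeagre subset of $C(X,\R)$, equation
\eqref{eq:outer} holds for some $g\in C(Y,\R)$ and some unitary $u\in M(\tOX)$.
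\item There are a map $\varphi:C(X,\Z)\to C(Y,\Z)$ and unitary one-cocycles
$(u^f_t)$ for $\rho^f$ which satisfy \eqref{eq:Ma}, such that $u^f_t\to1$
strictly as $|t|\,\|f\|\to0$, where $t\in\R$ and $f\in C(X,\Z)$ both vary.
\item $\Phi^{-1}(\DY)$ is rigid.
\end{enumerate}
If these hold and $\Phi$ commutes with the gauge actions, then $w$ can be
chosen gauge invariant.
\end{theorem}
\begin{proof}
Put $\Psi=\Phi^{-1}$, $\B=\Psi(\DY)$ and $q_0=\Psi(e)$.

(i) $\Rightarrow$ (ii): This is the direction established in \cite{Ma} for the
isomorphisms constructed there. Write $\Phi_0=\Phi\circ\Ad(w)$ as in
\eqref{eq:Renault}. Then $\Phi_0\circ\gamma^f\circ\Phi_0^{-1}$ is pointwise
multiplication by $\exp(\ii c_f\circ\vartheta)$. Define
\[
\varphi(f)(y)=(c_f\circ\vartheta)\bigl((y,1,\sigma(y)),(1,1)\bigr),\qquad
\beta_f(y,j)=(c_f\circ\vartheta)\bigl((y,0,y),(j,1)\bigr).
\]
Both are linear in $f$, integer valued when $f$ is, and bounded on each compact
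set by a constant times $\|f\|$. Since $c_f\circ\vartheta$ is a homomorphism,
\[
c_f\circ\vartheta=\beta_f\circ r+c_{\varphi(f)}-\beta_f\circ s.
\]
So the diagonal multiplier $z^f=\Phi_0^{-1}(\exp(-\ii\beta_f))$ satisfies
$\Phi_0\circ\Ad(z^f)\circ\gamma^f=\gamma^{\varphi(f)}\circ\Phi_0$. The
unitaries $u^f=wz^f\gamma^f(w^*)$ have the stated properties.

(ii) $\Rightarrow$ (iii) is clear, and (ii) $\Rightarrow$ (iv) follows by
putting $u^f_t=u^{2\pi tf}$.

(iii) $\Rightarrow$ (v): As $\gamma^g$ fixes $\DY$, equation \eqref{eq:outer}
gives $\gamma^f(b)=u^*bu$ for $b\in\B$. Apply Lemma \ref{lem:Baire}.

(iv) $\Rightarrow$ (v): In the same way,
$\|\gamma^{2\pi tf}(b)-b\|\le2\|q_0(u^f_t-1)\|$ for $b\in\B_1$. The functions
$2\pi tf$ with $t\in\R$ and $f\in C(X,\Z)$ are dense in $C(X,\R)$. Hence $\B$
is rigid.

(v) $\Rightarrow$ (i): Take $v$ and $p=\chi_P$ from Proposition
\ref{prop:exact} and put $H=\tG_X$. If $\Phi$ commutes with the gauge actions,
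take $v$ gauge invariant by Lemma \ref{lem:gauge} and put $H=c_1^{-1}(0)$
instead. The projection $e$ is full both in $\tOY$ and in its gauge fixed point
algebra. So $q_0$, and hence $p$, is full in the closure of $C_c(H)$. If $P$
missed the $H$-orbit of a unit $x$, the ideal generated by $p$ would vanish at
$x$. Thus Lemma \ref{lem:swindle} applies to $P$. Put
\[
w^*=\sum_{j=1}^\infty\chi_{W_j}\,v\,\Psi(1\otimes e_{1j}).
\]
The summands are partial isometries with initial projections
$\Psi(1\otimes e_{jj})$ and final projections $\chi_{r(W_j)}$. Each of these
two families is orthogonal and sums strictly to $1$. So the series converges
strictly to a unitary, which is gauge invariant in the second case. Finally
$w^*\Psi(\DY\otimes e_{jj})w=\tDX\chi_{r(W_j)}$ for each $j$. Therefore
$w^*\Psi(\tDY)w=\tDX$.
\end{proof}

Outer equivariance lies between (ii) and (iii), so it is equivalent to all five
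conditions. Together with (A) and (B) we obtain the following.

\begin{corollary}\label{cor:two}
$(\bar X_A,\bar\sigma_A)$ and $(\bar X_B,\bar\sigma_B)$ are flow equivalent if
and only if there is an outer equivariant isomorphism
$\OA\otimes\K\to\OB\otimes\K$. They are topologically conjugate if and only if
there is such an isomorphism commuting with the gauge actions.
\end{corollary}

\section{Continuous orbit equivalence and gauge actions}

In this section $X=X_A$ and $Y=X_B$. To obtain a unitary in $\OA$ itself, we
need to compare diagonal projections by bisections.

\begin{lemma}\label{lem:compare}
Suppose that $v\in\OA\otimes\K$ satisfies $v^*v=\chi_Q$ and $vv^*=\chi_P$ for
compact open sets $P,Q\subset\tX$. Then there is a compact open bisection $W$
with $s(W)=P$ and $r(W)=Q$. If $v$ is gauge invariant, $\chi_W$ can be chosen
gauge invariant.
\end{lemma}
\begin{proof}
By \cite[Theorems 3.5 and 7.1]{AMP}, the monoid $V(\OA)$ of Murray--von Neumann
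classes of projections in $\OA\otimes\K$ is the abelian monoid presented by the
generators $a_i=[S_iS_i^*]$ and the relations $a_i=\sum_jA(i,j)a_j$. The
compact open subsets of $\tX$, modulo compact open bisections, form a monoid
$\mathcal M$ under disjoint union. It is generated by the classes of the
cylinder sets $U_i$, which satisfy the same relations. So there is a surjection
$V(\OA)\to\mathcal M$ whose composite with the natural map
$\mathcal M\to V(\OA)$ is the identity. Hence the natural map is injective.
This proves the first assertion.

The gauge fixed point algebra is the closure of the increasing union of the
finite dimensional algebras with matrix units
\[
S_{\mu i}S_{\nu i}^*\otimes e_{jk},\qquad |\mu|=|\nu|=n,\quad j,k\le n
\]
(\cite{CK}). If $v$ is gauge invariant, then for large $n$ the projections
$\chi_P$ and $\chi_Q$ are sums of diagonal matrix units and are equivalent in
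the $n$th algebra. A sum of matrix units implements this equivalence, and such
a sum has the form $\chi_W$.
\end{proof}

\begin{theorem}\label{thm:unital}
Theorem \ref{thm:stable}, including its last assertion, holds for isomorphisms
$\Phi:\OA\to\OB$, with the diagonals $\DA,\DB$ and with all unitaries in $\OA$.
\end{theorem}
\begin{proof}
The proofs of all implications except (v) $\Rightarrow$ (i) carry over, with
$\beta_f=0$. Assume (v) and apply Proposition \ref{prop:exact} to
$\Psi=\Phi^{-1}\otimes\id$, for which $q_0=e$. By Lemma \ref{lem:compare} there
is a compact open bisection $W$ with $\chi_W^*\chi_W=p$ and $\chi_W\chi_W^*=e$.
Then $w^*=\chi_Wv$ is a unitary of $\OA$ with $w^*\Phi^{-1}(\DB)w=\DA$. If
$\Phi$ commutes with the gauge actions, both factors can be chosen gauge
invariant by Lemmas \ref{lem:gauge} and \ref{lem:compare}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Using (A) and (B) again, we
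have the one-sided counterpart of Corollary \ref{cor:two}.

\begin{corollary}\label{cor:one}
$(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are continuously orbit equivalent if and
only if there is an outer equivariant isomorphism $\OA\to\OB$. They are
eventually conjugate if and only if there is such an isomorphism commuting with
the gauge actions.
\end{corollary}

Let $\mathcal T_A$ be the image of $\{\gamma^f\mid f\in C(X_A,\R)\}$ in the
quotient $\Out(\OA)$ of $\Aut(\OA)$ by the inner automorphisms.

\begin{theorem}\label{thm:out}
The normalizer of $\mathcal T_A$ in $\Out(\OA)$ consists of the classes of the
automorphisms preserving $\DA$. If $A$ is irreducible, then $\mathcal T_A$ is a
maximal abelian subgroup of $\Out(\OA)$.
\end{theorem}
\begin{proof}
The first assertion is Theorem \ref{thm:unital} applied to an automorphism and
its inverse. Let $A$ be irreducible and let the class of $\Phi$ commute with
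$\mathcal T_A$. We may assume that $\Phi$ preserves $\DA$, and so has the form
\eqref{eq:Renault}. Let $h$ be the restriction of $\vartheta$ to $X_A$.

The automorphism $\Phi\circ\gamma^f\circ\Phi^{-1}\circ\gamma^{-f}$ is
multiplication by $\exp(\ii\kappa_f)$, where $\kappa_f=c_f\circ\vartheta-c_f$.
It is inner and fixes $\DA$, so it is implemented by an element of
$C(X_A,\T)$. If $(u_n)$ is dense in $C(X_A,\T)$, the closed sets
\[
\bigl\{f\bigm| |\exp(\ii\kappa_f(\xi))-u_n(r(\xi))\overline{u_n(s(\xi))}|
\le1/2\text{ for all }\xi\in G_X\bigr\}
\]
cover $C(X_A,\R)$. One of them has interior. As in Lemma \ref{lem:Baire}, there
is $\delta>0$ with $|\exp(\ii\kappa_f)-1|\le1$ whenever $\|f\|\le\delta$.
Applying this to $tf$, $0\le t\le1$, we get $|\kappa_f|\le\pi/3$ for these $f$.

Suppose that $x$ is aperiodic and $h(x)$ is not in the orbit of $x$. Take
$n>2/\delta$ and $\xi=(x,n,\sigma_A^n(x))$. The sums defining
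$c_f(\vartheta(\xi))$ involve finitely many points, all in the orbit of $h(x)$.
Choose $f$ with $\|f\|\le\delta$ which vanishes there and equals $\delta$ at
$x,\dots,\sigma_A^{n-1}(x)$. Then $|\kappa_f(\xi)|=n\delta>2$, a contradiction.

Hence the closed sets $\{x\mid\sigma_A^k(h(x))=\sigma_A^l(x)\}$ cover all but
countably many points of the Cantor set $X_A$. One of them contains a nonempty
open set $U$, on which $\zeta(x)=(h(x),k-l,x)$ is continuous. Every orbit meets
$U$. For an open bisection $W$ with $r(W)\subset U$, the formula
\[
s(\xi)\longmapsto\vartheta(\xi)^{-1}\zeta(r(\xi))\,\xi,\qquad\xi\in W,
\]
continuously assigns to each $x\in s(W)$ an element with source $x$ and range
$h(x)$. These assignments agree at aperiodic points, and hence on all overlaps.
Their images form a compact open bisection implementing $h$.

So $\Phi$ agrees on $\DA$ with an inner automorphism, and we may assume that it
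fixes $\DA$ pointwise. Then $\vartheta$ is the identity, by density of the
aperiodic points. As $X_A$ is totally disconnected, we can write
$\lambda(x,1,\sigma_A(x))=\exp(\ii f(x))$ with $f$ continuous. Thus
$\Phi=\gamma^f$.
\end{proof}

\section{H\"older potentials and circle actions}

In this section $A$ is irreducible. A function $f$ on $X_A$ is H\"older
continuous if its oscillation on cylinder sets of length $n$ is at most
$C\kappa^n$, for some $C>0$ and $0<\kappa<1$. Let $\mathcal F_l\subset\OA$ be
the $C^*$-algebra of functions supported on the compact open subgroupoid
$\{(x,0,y)\mid\sigma_A^l(x)=\sigma_A^l(y)\}$. On $\mathcal F_l$ we have
$\gamma^f=\Ad(\exp(\ii f^l))$.

\begin{lemma}\label{lem:central}
For each $k\in\N$ there are $l_k\in\N$, a unitary $z_k\in\mathcal F_{l_k}$, a
projection $d_k\in\DA$ commuting with $\mathcal F_k$, and $g_k\in C(X_A,\R)$,
with the following properties.
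\begin{enumerate}
\item $\|[z_k,a]\|\to0$ for all $a\in\OA$.
\item $\|g_k\|\le\pi/k$ and $\|\gamma^{g_k}(z_kd_kz_k^*)-z_kd_kz_k^*\|\ge1$.
\item If $f$ is H\"older continuous, $\sum_k\|\gamma^{tf}(z_k)-z_k\|$ converges
locally uniformly in $t\in\R$. If $f$ is locally constant, then for large $k$
we have $\gamma^{tf}(z_k)=z_k$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a prefix $\lambda$ of an aperiodic point, of length $n_k\ge k$, so long
that the sets $\sigma_A^{-j}(U_\lambda)$, $0\le j\le2k$, are disjoint. Since
$A$ is irreducible and not a permutation matrix, there are different words
$\alpha,\beta$ of equal length such that $\lambda\alpha\lambda$ and
$\lambda\beta\lambda$ occur in $X_A$. Their length can be bounded independently
of $k$. Put
\[
\mu=\lambda\alpha\lambda\beta\lambda,\qquad
\nu=\lambda\beta\lambda\alpha\lambda,\qquad
T_j=\sum_{|\eta|=j}S_{\eta\mu}S_{\eta\nu}^*,\qquad H_j=T_j+T_j^*.
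\]
The element $T_j$ is a partial isometry from $\sigma_A^{-j}(U_\nu)$ to the
disjoint set $\sigma_A^{-j}(U_\mu)$. The contractions $H_0,\dots,H_{2k}$ are
mutually orthogonal, and $S_iH_j=H_{j+1}S_i$. Define
\[
a_j=\frac\pi4\Bigl(1-\frac{|j-k|}{k}\Bigr),\quad
H=\sum_{j=0}^{2k}a_jH_j,\quad z_k=\exp(\ii H),\quad l_k=2k+|\mu|.
\]
The projection $d_k=T_kT_k^*=\chi_{U_\mu}\circ\sigma_A^k$ commutes with
$\mathcal F_k$.

(i) We have $[H,S_i]=\sum_{j=1}^{2k}(a_j-a_{j-1})H_jS_i$. By orthogonality,
$\|[z_k,S_i]\|\le\|[H,S_i]\|\le\pi/(4k)$.

(ii) A computation with $2\times2$ matrices gives
\[
z_kd_kz_k^*=\tfrac12\bigl(T_kT_k^*+T_k^*T_k+\ii T_k^*-\ii T_k\bigr).
\]
Take an aperiodic point $\eta\mu x\in X_A$ with $|\eta|=k$. The function
$z_kd_kz_k^*$ has modulus $1/2$ at $\xi=(\eta\mu x,0,\eta\nu x)$. The $k$
points $\sigma_A^j(\eta\mu x)$, $0\le j<k$, differ from each other and from the
remaining points in the sums defining $c_f(\xi)$. Choose $g_k$ of norm $\pi/k$
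which equals $\pi/k$ at these $k$ points and vanishes at the remaining ones.
Then $c_{g_k}(\xi)=\pi$, so $\gamma^{g_k}$ reverses the sign of the value at
$\xi$.

(iii) The words $\eta\mu$ and $\eta\nu$ contain each block of length $n_k$
equally often, and both end in $\lambda$. So $\gamma^{f'}(T_j)=T_j$ whenever
$f'$ depends only on the first $n_k$ coordinates. This proves the second
assertion. For H\"older $f$, choose such an $f'$ with
$\|f-f'\|\le C\kappa^{n_k}$. Then
\[
\|\gamma^{tf}(z_k)-z_k\|=\|\gamma^{t(f-f')}(z_k)-z_k\|
\le2|t|\,l_k\,C\kappa^{n_k}.
\]
This is summable, because $n_k\ge k$ and $l_k\le5n_k+C'$ for a constant $C'$.
\end{proof}

We now form an infinite product along this central sequence in the usual way.

\begin{theorem}\label{thm:example}
There is an automorphism $\Phi$ of $\OA$, commuting with the gauge action, with
the following properties.
\begin{enumerate}
\item For each H\"older continuous $f$ there is a norm continuous unitary
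one-cocycle $(u_t)_{t\in\R}$ for $(\gamma^{tf})$ with
$\Phi\circ\Ad(u_t)\circ\gamma^{tf}=\gamma^{tf}\circ\Phi$.
\item Equation \eqref{eq:Ma} holds with $\varphi=\id$ and suitable
one-cocycles on $\RZ$.
\item $\Phi(\DA)$ is not unitarily conjugate to $\DA$, and
$\Phi(\DA)\otimes\CC$ is not conjugate to $\DA\otimes\CC$ by a unitary
multiplier.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $w_0=1$. We choose $k_1<k_2<\cdots$ and $w_n=z_{k_n}w_{n-1}$ inductively.
By Lemma \ref{lem:central} (i), we can arrange that $k_n\ge l_{k_m}$ for $m<n$,
and that $\|[z_{k_n},a]\|\le2^{-n-3}$ for each $a$ among
\[
S_i,\qquad w_{n-1}S_iw_{n-1}^*,\qquad w_{n-1}d_{k_m}w_{n-1}^*
\qquad(1\le i\le N,\ m<n).
\]
Then $\Ad(w_n)$ and $\Ad(w_n^*)$ converge on the generators, hence pointwise.
So $\Phi=\lim_n\Ad(w_n)$ is an automorphism. It commutes with the gauge action
because each $w_n$ is gauge invariant.

The one-cocycles $u_{n,t}=w_n^*\gamma^{tf}(w_n)$ satisfy
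\begin{gather*}
\Ad(w_n)\circ\Ad(u_{n,t})\circ\gamma^{tf}=\gamma^{tf}\circ\Ad(w_n),\\
\|u_{n,t}-u_{n-1,t}\|=\|\gamma^{tf}(z_{k_n})-z_{k_n}\|.
\end{gather*}
By Lemma \ref{lem:central} (iii) they converge locally uniformly when $f$ is
H\"older continuous. This proves (i). For $f\in C(X_A,\Z)$ the sequence is
eventually constant, and $u^f_t=w_n^*\rho^f_t(w_n)$ with $n$ large gives (ii).

The projection $d_{k_m}$ commutes with $w_{m-1}\in\mathcal F_{k_m}$. Hence
\[
\|\Phi(d_{k_m})-z_{k_m}d_{k_m}z_{k_m}^*\|\le\sum_{n>m}2^{-n-3}\le\frac18.
\]
Lemma \ref{lem:central} (ii) gives
$\|\gamma^{g_{k_m}}(\Phi(d_{k_m}))-\Phi(d_{k_m})\|\ge3/4$, while
$\|g_{k_m}\|\to0$. So $\Phi(\DA)$ is not rigid. Assertion (iii) follows from
Theorem \ref{thm:unital} for $\Phi^{-1}$ and Theorem \ref{thm:stable} for
$\Phi^{-1}\otimes\id$.
\end{proof}

\begin{remark}
Theorem \ref{thm:example} shows that Theorem \ref{thm:main}, which concerns a
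given isomorphism, fails for locally constant or H\"older potentials. It leaves
open whether the two conjugacy criteria of Theorem \ref{thm:dyn} remain true
for these smaller classes of potentials.
\end{remark}

\end{document}
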